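\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{fullpage,amsmath,amssymb,amsthm}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{thm*}{Theorem}
\theoremstyle{definition}
\newtheorem{exmp}[thm]{Example}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}

\newcommand{\cO}{\mathcal{O}}
\newcommand{\Ovir}{\mathcal{O}^{\mathrm{vir}}}
\newcommand{\Otw}{\mathcal{O}^{\mathrm{tw}}}
\newcommand{\J}{\mathcal{J}^{\mathrm{tw}}}
\newcommand{\K}{\mathbf{K}}
\newcommand{\Kloop}{\mathcal{K}}
\newcommand{\M}{\mathfrak{M}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\ev}{\operatorname{ev}}
\newcommand{\ft}{\operatorname{ft}}
\newcommand{\gl}{\operatorname{gl}}
\newcommand{\sh}{q^{Q_i\partial_{Q_i}}}
\newcommand{\Acom}{A_{i,\mathrm{com}}}
\newcommand{\corr}[1]{\left\langle\!\left\langle #1\right\rangle\!\right\rangle}
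\newcommand{\vcorr}[2]{\left\langle\!\left\langle #1\,\middle|\,#2\right\rangle\!\right\rangle}

\title{A Short Proof of the Relation Theorem for Twisted Quantum $K$-Rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short proof of Huq-Kuruvilla's theorem that a $q$-difference equation for the twisted $J$-function determines a relation in the twisted quantum $K$-ring. The proof allows any type-I twisting, a torus action, and both named and permutable inputs.

It rests on one identity in the $K$-theory of the space of genus-zero stable maps, in which only boundary strata of codimension one appear. Special cases of this identity give the quantum connection, associativity, and a closed formula for the $q$-shift operators. We use no Riemann--Roch theorem, no localization, and no WDVV equation.
\end{abstract}

\section*{Introduction}

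The quantum $K$-ring of Givental and Lee \cite{wdvv,lee} deforms the $K$-ring of a smooth projective variety $X$ by Euler characteristics of sheaves on the spaces $X_{0,m,d}$ of genus-zero stable maps. Huq-Kuruvilla \cite{hk} extended it to twisted theories, in which the virtual structure sheaf is multiplied by a characteristic class of an index bundle. These include the theories of complete intersections and of level structures.

The main theorem of \cite{hk} produces relations in these rings from the twisted $J$-function $\J$. It involves line bundles $P_i$ dual to the Novikov variables $Q_i$, certain deformations $\widehat P_i$ of them, and the derivatives $\partial_\alpha$ along a basis $\phi_\alpha$ of $K(X)$. The untwisted case is due to Iritani--Milanov--Tonita \cite[Proposition~2.12]{imt}.

\begin{thm*}[{\cite[Theorem~4.4]{hk}}]
If a polynomial operator $D\bigl(q,Q,P_i\sh,(1-q)\partial_\alpha\bigr)$, regular at $q=1$, annihilates $\J$, then $D(1,Q,\widehat P_i,\phi_\alpha)=0$ in the twisted quantum $K$-ring of $X$.
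\end{thm*}

The difficulty lies in setting $q=1$. The fundamental solution $T$ of the quantum connection has poles there, and one must show that they cancel in $T^{-1}\circ P_i\sh\circ T$. Until this is done, even the classes $\widehat P_i$ are undefined.

We know of two earlier proofs of the cancellation. Givental--Tonita \cite{gt} use Kawasaki's Riemann--Roch formula to describe the range of the $J$-function in cohomological terms, and then apply the cohomological divisor equation. Their method was carried over to permutation-equivariant and twisted theories in \cite{perm8,tonita}, and \cite{hk} relies on it. The shorter proof is in \cite[\S2.6]{imt}, builds on \cite{gl}, and is written for untwisted theories and very ample line bundles. It introduces the graph space, pulls back a line bundle from a space of quasimaps, and applies virtual localization. The result is then interpreted using the unitarity of $T$. Both routes also need the WDVV equation, whose proof is an inclusion--exclusion over boundary strata of every codimension.

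We replace all of this by one identity on $X_{0,m,d}$ itself. Choose a line bundle $P$ on $X$ and integer weights $w_2,\dots,w_m$ for the markings other than the first. The weight of a subcurve is the degree of $P^{-1}$ on it plus the weights of its markings. Let $w$ be the weight of the whole curve.

\begin{thm*}
After multiplication by the virtual structure sheaf,
\[
\ev_2^*P\cdot L_2^{w_2}-\ev_1^*P\cdot L_1^{-w}
=\sum_\delta \gl_{\delta*}\left(\ev_\circ^*P\cdot
\frac{L_\circ^{-w(\delta)}-L_\bullet^{w(\delta)}}{1-L_\bullet L_\circ}\right).
\]
The sum is over the boundary divisors separating markings $1$ and $2$. The branches of the node on the sides of $1$ and $2$ are $\bullet$ and $\circ$, and $w(\delta)$ is the weight of the side of $2$.
\end{thm*}

Giving weight one to the third marking yields the quantum connection and associativity. Giving weight one to the second marking removes descendants. Taking $P=P_i$ yields the cancellation of poles, together with a formula for $\widehat P_i$. As in \cite[Theorem~4.4]{hk}, $K(X)$ need not be generated by line bundles.

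The identity comes from telescoping a divisor relation of Lee--Pandharipande \cite[Theorem~1]{lp}. That relation is used for reconstruction in \cite{lp} and in \cite[\S5]{hk}, where it is also telescoped, with the divisors taken in an arbitrary order. Our observation is that the divisors should be ordered from marking $2$ towards marking $1$. Each partial product in the telescope then restricts to the Lee--Pandharipande line bundle of a smaller moduli space, so the same relation evaluates it and no deeper strata appear. The final passage from difference operators to relations is the formal argument of \cite{imt}.

No result of \cite{hk} is used below. The higher-genus axioms and the abelian/non-abelian correspondence in that paper are separate statements, which we do not address.

\section{Twisted Invariants}

\subsection{Setup}

Let $X$ be a smooth complex projective variety with an action of a torus $\TT$, which may be trivial. Fix equivariant line bundles $P_1,\dots,P_r$ and dual Novikov variables, so that $Q^d=\prod_iQ_i^{d_i}$ with $d_i=-\langle c_1(P_i),d\rangle$. The shift $\sh$ multiplies $Q^d$ by $q^{d_i}$.

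Our coefficients lie in the Novikov ring $\Lambda=\Lambda_0[[Q]]$. Here $\Lambda_0$ is a complete $\lambda$-algebra over $K_\TT(\mathrm{pt})\otimes\mathbb Q$ which contains the parameters of the twisting and is fixed by the shifts. Put $\K_0=K_\TT(X)\otimes\Lambda_0$ and $\K=K_\TT(X)\otimes\Lambda$.

A \emph{type-I twisting} consists of $V\in\K_0$ and an invertible multiplicative characteristic class $C$. Let $\pi$ be the universal curve over $X_{0,m,d}$ and $u$ the universal map. Set
\[
E=R\pi_*u^*V,\qquad \Otw=\Ovir\otimes C(E),\qquad (a,b)=\chi\bigl(X;abC(V)\bigr).
\]
Let $\phi_\alpha$ and $\phi^\alpha$ be dual bases of $\K_0$ for this pairing.

Fix a named input $x\in\K$ and a permutable input $t\in\K$. As usual, they are topologically nilpotent and small enough for the series below to converge. For Laurent polynomials $a_j$ with coefficients in $\K$, define
\[
\corr{a_1(L),\dots,a_\ell(L)}
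=\sum_{d,k,n}\frac{Q^d}{k!}\,
\chi\Bigl(X_{0,\ell+k+n,d};\ \Otw\otimes\prod_{j=1}^\ell\ev_j^*a_j(L_j)
\otimes x^{\boxtimes k}\otimes t^{\boxtimes n}\Bigr)^{S_n}.
\]
The $L_j$ are the cotangent lines, and unstable terms are omitted. The inputs are pulled back at the last $k+n$ markings, which we call \emph{background markings}. The $GL_N$-equivariant correlators of \cite{hk} are included: adjoin $R(GL_N)$ to $\Lambda_0$ and replace $t$ everywhere by $t\otimes\mathbb C^N$.

The inputs may depend on $Q$. Write $x=\sum_ex_eQ^e$ and $t=\sum_et_eQ^e$ with $x_e,t_e\in\K_0$. We expand correlators by the binomial theorem and its equivariant form,
\[
(t'+t'')^{\boxtimes n}=\sum_{n'+n''=n}\operatorname{Ind}_{S_{n'}\times S_{n''}}^{S_n}
\bigl((t')^{\boxtimes n'}\boxtimes(t'')^{\boxtimes n''}\bigr),
\qquad (t_eQ^e)^{\boxtimes n}=Q^{ne}\,t_e^{\boxtimes n}.
\]
A \emph{term} of the expansion has a degree $d$, together with $k_e$ markings carrying $x_e$ and $n_e$ markings carrying $t_e$, for each $e$. It is the $\prod_eS_{n_e}$-invariant part of an Euler characteristic, multiplied by
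\begin{equation}\label{term}
\frac{Q^{\,d+\sum_e(k_e+n_e)e}}{\prod_ek_e!}.
\end{equation}

To differentiate in $x$, we adjoin formal variables $\epsilon^\alpha$ to $\Lambda_0$, replace $x$ by $x+\sum_\alpha\epsilon^\alpha\phi_\alpha$, and put $\partial_\alpha=\partial/\partial\epsilon^\alpha$. Setting $\epsilon=0$ recovers the original input.

\subsection{Generating functions}

We regard the first marking as an output. For a scalar Laurent polynomial $F$, put
\[
\vcorr{F(L)}{a_2,\dots,a_\ell}=\sum_\alpha\phi_\alpha\corr{\phi^\alpha F(L),a_2,\dots,a_\ell}\in\K .
\]
An extra factor $\ev_1^*P$ in the integrand multiplies this vector by $P$.

Let $\Kloop_+\subset\Kloop$ be the completions of $\K[q^{\pm1}]\subset\K((q))$ in the topology of $\Lambda$. We always expand $1/(1-qL)$ at $q=0$, so we will not need to know that correlators are rational in $q$. Define
\[
\J=1-q+x+t+\sum_\alpha\phi_\alpha\corr{\frac{\phi^\alpha}{1-qL}},
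\qquad
Ta=a+\vcorr{\frac1{1-qL}}{a}\quad(a\in\K).
\]
Extend $T$ linearly in $q$ to $\Kloop$. Both $T$ and its value $T(0)$ at $q=0$ are invertible, since $T-1$ is topologically nilpotent.

The quantum metric is $G(a,b)=(T(0)a,b)$. The \emph{twisted quantum product} is defined by $G(a\star b,c)=\corr{a,b,c}$, that is,
\begin{equation}\label{product}
T(0)(a\star b)=\vcorr{1}{a,b}.
\end{equation}
It is commutative by symmetry of the correlators.

\begin{lem}\label{string}
We have $\J=(1-q)T1$ and $a\star1=a$.
\end{lem}

\begin{proof}
Let $\ft$ forget a named marking other than the first. The string equation \cite[\S4.4]{lee} states that
\[
\ft_*(\Ovir L_1^k)=\Ovir(1+L_1+\dots+L_1^k)\qquad(k\ge0).
\]
Since $E$ is pulled back along $\ft$, the same holds for $\Otw$. Apply this to a marking carrying the class $1$. The only terms to which it does not apply are those on $X_{0,3,0}=X$. They contribute $(x+t)/(1-q)$ to $T1$ and $a$ to $\vcorr{1}{a,1}$. Hence $T1=\J/(1-q)$ and $\vcorr{1}{a,1}=T(0)a$.
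\end{proof}

\section{A Boundary Relation}

\subsection{Boundary divisors}

Fix a space $X_{0,m,d}$ with $m\geq2$. It maps to the stack $\M$ of $m$-pointed prestable genus-zero curves whose components are labelled by effective classes with sum $d$, each component labelled $0$ having at least three special points. This stack is \'etale over the stack of prestable curves \cite[Proposition~2.0.2]{costello}. Thus $\M$ and its universal curve are smooth, and the smoothing parameters of the nodes of a curve are part of a system of local coordinates. We use the same notation for line bundles on $\M$ and their pullbacks.

The \emph{tail} of a node is the subcurve that it cuts off from marking $1$. The \emph{type} $\delta=(S,d'')$ of the node records the set of markings and the degree of its tail. Let $D_\delta\subset\M$ be the divisor of curves with a node of type $\delta$. We call $\delta$ \emph{separating} if $2\in S$. Fix an ample class $H$, and define the \emph{size} of $\delta$ to be $|\delta|=\#S+H\cdot d''$.

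The separating nodes of a curve lie along the chain of components from marking $2$ to marking $1$. By stability, the part of the curve between two of them has a marking or has nonzero degree. Therefore
\begin{equation}\label{monotone}
\text{the sizes of the separating nodes increase strictly from marking $2$ to marking $1$.}
\end{equation}
In particular, a curve has at most one separating node of each size. So for separating $\delta$, gluing identifies $D_\delta$ with the product $\M'\times\M''$ of the stacks for the two halves, where $\M''$ is the stack for the tail. Call the new markings $\bullet$ on the first half and $\circ$ on the tail. The conormal bundle of $D_\delta$ is $L_\bullet L_\circ$.

The preimage of $D_\delta$ is the gluing map $\gl_\delta:X'\times_XX''\to X_{0,m,d}$, where $X'$ and $X''$ are the spaces of stable maps for the two halves. Let $\Delta$ be the diagonal of $X$. The pull-back, product and cutting-edge properties of the virtual structure sheaf \cite[Propositions~3, 6 and~7]{lee} give
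\begin{equation}\label{virtual}
\cO_{D_\delta}\otimes^{\mathbf L}\Ovir=\gl_{\delta*}\Ovir_\delta,
\qquad \Ovir_\delta=\Delta^!\bigl(\Ovir_{X'}\boxtimes\Ovir_{X''}\bigr).
\end{equation}
This formula and the string equation are the only facts about $\Ovir$ that we use. Both are natural for the action of $\TT$ and for permutations of the markings.

\subsection{The Lee--Pandharipande relation}

Choose an equivariant line bundle $P$ on $X$ and integers $w_2,\dots,w_m$. Put
\[
w(S,d'')=-\langle c_1(P),d''\rangle+\sum_{j\in S}w_j,\qquad
w=w(\{2,\dots,m\},d),\qquad
B=\sum_{\delta\text{ separating}}w(\delta)D_\delta .
\]
Let $\Gamma$ be any group of permutations of $\{3,\dots,m\}$ preserving the weights.

For projective space and with rational coefficients, the next lemma follows from \cite[Theorem~1]{lp}. We need an equivariant isomorphism of line bundles, so we prove it directly, by the standard device of twisting by components of fibers.

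\begin{lem}\label{LP}
There is a $\TT\times\Gamma$-equivariant isomorphism
\[
\ev_1^*P\otimes L_1^{-w}\cong\ev_2^*P\otimes L_2^{w_2}\otimes\cO(-B).
\]
\end{lem}

\begin{proof}
For every type $\delta$, separating or not, let $Y_\delta$ be the divisor in the universal curve of $\M$ swept out by the tails of type $\delta$. Each node of type $\delta$ contributes $-1$ to the degree of $\cO(Y_\delta)$ on the adjacent component inside its tail, $+1$ on the other adjacent component, and $0$ elsewhere. Hence $\cO(Y_\delta)$ has degree $-1$ on a tail of type $\delta$. It has degree $0$ on every other tail and on the whole curve.

Let $\sigma_j$ be the marked sections. On the universal curve of $X_{0,m,d}$, consider
\[
\mathcal N=u^*P^{-1}\otimes\cO\Bigl(\sum_{j\geq2}w_j\sigma_j-w\sigma_1+\sum_\delta w(\delta)Y_\delta\Bigr).
\]
It has degree zero on each fiber and on each tail, and therefore on each component. The fibers have genus zero, so cohomology and base change gives $\mathcal N=\pi^*\pi_*\mathcal N$. Thus $\sigma_1^*\mathcal N\cong\sigma_2^*\mathcal N$ canonically, and in particular equivariantly.

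Now $\sigma_j^*\cO(\sigma_j)=L_j^{-1}$, and $\sigma_1$ misses every $Y_\delta$. The pullback of $Y_\delta$ by $\sigma_2$ is $D_\delta$ if $\delta$ is separating, and is empty otherwise. So the isomorphism reads
\[
\ev_1^*P^{-1}\otimes L_1^{w}\cong\ev_2^*P^{-1}\otimes L_2^{-w_2}\otimes\cO(B).\qedhere
\]
\end{proof}

\subsection{Telescoping}

For $n\in\mathbb Z$, define the Laurent polynomial
\[
R_n(y,z)=\frac{z^{-n}-y^n}{1-yz}=z^{-n}\,\frac{1-(yz)^n}{1-yz}.
\]
In particular $R_0=0$ and $R_1=z^{-1}$.

\begin{thm}\label{boundary}
In the $\TT\times\Gamma$-equivariant $K$-theory of $X_{0,m,d}$,
\[
\bigl(\ev_2^*P\cdot L_2^{w_2}-\ev_1^*P\cdot L_1^{-w}\bigr)\Ovir
=\sum_{\delta\text{ separating}}
\gl_{\delta*}\bigl(\ev_\circ^*P\cdot R_{w(\delta)}(L_\bullet,L_\circ)\,\Ovir_\delta\bigr).
\]
\end{thm}

\begin{proof}
Let $B_s$ and $B_{<s}$ be the parts of $B$ coming from types of size $s$ and of size less than $s$. Both are $\Gamma$-invariant, and
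\[
1-\cO(-B)=\sum_s\cO(-B_{<s})\bigl(1-\cO(-B_s)\bigr).
\]
By \eqref{monotone}, the separating divisors of size $s$ are disjoint. Filtering by the order of zero or pole along them gives
\[
1-\cO(-B_s)=\sum_{\substack{\delta\text{ separating}\\|\delta|=s}}
\cO_{D_\delta}\cdot\frac{1-(L_\bullet L_\circ)^{w(\delta)}}{1-L_\bullet L_\circ},
\]
where $\Gamma$ permutes the summands.

Fix $\delta$ in this sum. By \eqref{monotone} again, the separating nodes of size less than $s$ on a curve in $D_\delta$ are exactly the nodes of the tail that separate $\circ$ from $2$. Their smoothing parameters restrict to smoothing parameters on $\M''$. Hence the restriction of $B_{<s}$ to $D_\delta=\M'\times\M''$ is the pullback of the divisor $B$ of $\M''$, formed with $\circ$ as the first marking. Lemma~\ref{LP}, applied to $X''$, gives
\[
\gl_\delta^*\bigl(\ev_2^*P\otimes L_2^{w_2}\otimes\cO(-B_{<s})\bigr)
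\cong\ev_\circ^*P\otimes L_\circ^{-w(\delta)},
\]
equivariantly for $\TT$ and the stabilizer of $\delta$.

Multiply the first display by $\ev_2^*P\cdot L_2^{w_2}\,\Ovir$. Lemma~\ref{LP} turns its left side into the left side of the theorem. The other two displays and \eqref{virtual} do the same for its right side.
\end{proof}

\subsection{The relation for correlators}

For $f\in\Kloop_+$, put
\[
\Theta f=f(q)+\vcorr{\frac1{1-qL}}{f(L)}.
\]
The map $\Theta$ is $\Lambda$-linear and agrees with $T$ on $\K$.

Choose $P$, weights for the markings $2,\dots,\ell$, and a weight for each summand $x_eQ^e$ or $t_eQ^e$ of the inputs. A background marking receives the weight of the summand it carries. Each term of a correlator then has a total weight $w$. Inside a bracket, $w$ is to be evaluated term by term.

\begin{prop}\label{master}
Suppose that every separating type of nonzero weight has all of the markings $2,\dots,\ell$ on its tail. This is automatic when $\ell=2$. Then
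\[
\vcorr{\frac1{1-qL}}{PL^{w_2}a_2,a_3,\dots,a_\ell}
-P\vcorr{\frac{q^w}{1-qL}}{a_2,\dots,a_\ell}=\Theta h,
\]
where $h(q)=P\vcorr{R_w(q,L)}{a_2,\dots,a_\ell}\in\Kloop_+$.
\end{prop}

\begin{proof}
Multiply Theorem~\ref{boundary} by $C(E)/(1-qL_1)$ and by the insertions. Take Euler characteristics and invariants under $\Gamma=\prod_eS_{n_e}$, and sum with the coefficients \eqref{term}. We claim that the result is
\begin{equation}\label{summed}
\vcorr{\frac1{1-qL}}{PL^{w_2}a_2,a_3,\dots,a_\ell}
-P\vcorr{\frac{L^{-w}}{1-qL}}{a_2,\dots,a_\ell}
=\vcorr{\frac1{1-qL}}{h(L)}.
\end{equation}
Only the right side needs an argument, which is the usual splitting computation for one node.

The normalization sequence gives $\gl_\delta^*E=E'+E''-\ev_\circ^*V$, where $E'$ and $E''$ are the index bundles of the halves (cf.\ \cite{coates}). So $C(E)$ restricts to $C(E')C(E'')\ev_\circ^*C(V)^{-1}$. The K\"unneth formula gives\footnote{If $X$ has odd cohomology, there are also products of two odd classes. They contribute nothing, because all other insertions are even.}
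$\Delta_*C(V)^{-1}=\sum_\alpha\phi_\alpha\boxtimes\phi^\alpha$. By \eqref{virtual}, the contribution of $\delta$ is therefore a sum over $\alpha$ of products of twisted Euler characteristics on $X'$ and $X''$, with $\phi_\alpha$ inserted at $\bullet$ and $\phi^\alpha$ at $\circ$.

Fix the degrees of the halves and their numbers $k_e',n_e'$ and $k_e'',n_e''$ of background markings. The ways of distributing the named background markings contribute equally, which turns $1/k_e!$ into $1/(k_e'!\,k_e''!)$. The ways of distributing the permutable markings form one $\Gamma$-orbit, so their sum is induced from $\prod_e(S_{n_e'}\times S_{n_e''})$. By Frobenius reciprocity, its invariant part is the product of the invariant parts for the halves. Thus the two halves are summed independently.

Types of weight zero contribute nothing, because $R_0=0$. By hypothesis, we may therefore assume that $2,\dots,\ell$ lie on the tail. Summing over tails produces the insertion $h(L_\bullet)$, and summing over first halves gives \eqref{summed}.

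Finally, substitute $L^{-w}/(1-qL)=q^w/(1-qL)+R_w(q,L)$ in \eqref{summed}, and move the resulting term $h(q)$ to the right side.
\end{proof}

\section{Twisted Quantum Products}

\begin{thm}\label{ring}
On $\Kloop$ we have
\begin{equation}\label{connection}
(1-q)\partial_\alpha\circ T=T\circ\nabla_\alpha,
\qquad\text{where }\nabla_\alpha=(1-q)\partial_\alpha+\phi_\alpha\star{}.
\end{equation}
The product $\star$ makes $\K$ a commutative associative ring with unit $1$.
\end{thm}

\begin{proof}
In Proposition~\ref{master}, take $\ell=3$, $P=\cO$, $w_3=1$, and all other weights zero. A type has nonzero weight only if marking $3$ is on its tail, so the hypothesis holds. For $a,b\in\K$ we obtain
\[
(1-q)\vcorr{\frac1{1-qL}}{a,b}=T\vcorr{L^{-1}}{a,b}.
\]
Setting $q=0$ and comparing with \eqref{product} shows that
\begin{equation}\label{BM}
a\star b=\vcorr{L^{-1}}{a,b}.
\end{equation}
For $b=\phi_\alpha$, the identity now reads $(1-q)(\partial_\alpha T)a=T(\phi_\alpha\star a)$, which is \eqref{connection}.

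By \eqref{connection}, the operators $\nabla_\alpha$ commute. They preserve $\Kloop_+$, where we may set $q=1$, so the operators $\phi_\alpha\star{}$ commute. Hence $a\star(b\star c)=a\star(c\star b)=c\star(a\star b)=(a\star b)\star c$. The unit was found in Lemma~\ref{string}.
\end{proof}

\begin{rem}
With these weights, Lemma~\ref{LP} says that $L_1^{-1}=\cO(-B)$, where $B$ is the divisor separating $1$ from $2$ and $3$. So \eqref{BM} is the description of the structure constants by $\cO-\cO_B$ that appears in Buch--Mihalcea \cite[\S5]{bm}.
\end{rem}

\section{$q$-difference Modules}

\subsection{Descendant inputs}

Define a $\Lambda$-linear map $U:\Kloop_+\to\Kloop_+$ by
\[
Uf=f(q)+\vcorr{L^{-1}}{\frac{f(L)-f(q)}{L-q}}.
\]

\begin{lem}\label{descendants}
We have $\Theta=TU$.
\end{lem}

\begin{proof}
In Proposition~\ref{master}, take $\ell=2$, $P=\cO$, $w_2=1$, all other weights zero, and $a_2=f(L)$. This gives
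\[
\Theta(qf)-q\,\Theta f=T\vcorr{L^{-1}}{f(L)}.
\]
The definition of $U$ gives $U(qf)-q\,Uf=\vcorr{L^{-1}}{f(L)}$. So $\Theta-TU$ commutes with multiplication by $q$. It vanishes on $\K$, and hence on $\Kloop_+$.
\end{proof}

\subsection{Shift operators}

Take $\ell=2$, $P=P_i$ and $w_2=0$. Give the summands $x_eQ^e$ and $t_eQ^e$ the weight $e_i$. If the inputs do not depend on $Q$, then $w$ is simply $d_i$. For $a\in\K_0$, define
\begin{equation}\label{A}
A_ia=P_ia-Uh_a,\qquad h_a(q)=P_i\vcorr{R_w(q,L)}{a}.
\end{equation}
Extend $A_i$ linearly over $\Lambda[q^{\pm1}]$. By construction it is an endomorphism of $\Kloop_+$, so we may put
\[
\mathcal A_i=A_i\,\sh,\qquad \Acom=A_i|_{q=1},\qquad \widehat P_i=\Acom1 .
\]

\begin{thm}\label{shift}
On $\Kloop_+$ we have
\begin{equation}\label{intertwine}
P_i\sh\circ T=T\circ\mathcal A_i .
\end{equation}
Moreover, $\Acom$ is quantum multiplication by $\widehat P_i$.
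\end{thm}

\begin{proof}
Let $a\in\K_0$. By \eqref{term}, the shift multiplies each term of the correlator in $Ta$ by $q^w$. Proposition~\ref{master} and Lemma~\ref{descendants} therefore give
\[
P_i\sh Ta=P_ia+P_i\vcorr{\frac{q^w}{1-qL}}{a}=T(P_ia)-\Theta h_a=TA_ia .
\]
Both sides of \eqref{intertwine} act on scalars by the shift, so they agree on all of $\Kloop_+$.

The operators $P_i\sh$ and $(1-q)\partial_\alpha$ commute. By \eqref{connection} and \eqref{intertwine}, so do $\mathcal A_i$ and $\nabla_\alpha$. For $f\in\Kloop_+$ we have
\begin{equation}\label{atone}
(\mathcal A_if)(1)=\Acom f(1),\qquad(\nabla_\alpha f)(1)=\phi_\alpha\star f(1).
\end{equation}
Thus $\Acom$ commutes with quantum multiplication, and $\Acom a=\Acom(a\star1)=a\star\widehat P_i$.
\end{proof}

\begin{rem}
We have normalized $T$ as in \cite[\S2.4]{imt}. The identities $\J=(1-q)T1$ and \eqref{connection}, which \cite[\S4]{hk} also requires of its fundamental solution, force $T\phi_\alpha=\partial_\alpha\J$. Both papers define $\mathcal A_i$ by \eqref{intertwine}. Our $\Acom$ and $\widehat P_i$ are therefore the ones in their statements.
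\end{rem}

\subsection{Difference equations}

Let $D$ be a noncommutative polynomial in the operators $P_i\sh$ and $(1-q)\partial_\alpha$, with coefficients in $\Lambda[q^{\pm1}]$. Coefficients that are rational in $q$ and regular at $q=1$ reduce to this case by clearing denominators. We write $D^\star$ for evaluation with the quantum product.

\begin{thm}[Relation theorem]\label{main}
If $D\bigl(q,Q,P_i\sh,(1-q)\partial_\alpha\bigr)\J=0$, then
\[
D(1,Q,\Acom,\phi_\alpha\star{})1=D^\star(1,Q,\widehat P_i,\phi_\alpha)=0 .
\]
If $D$ involves no derivatives and the equation holds at one value of $x$, then the relation holds at that value.
\end{thm}

\begin{proof}
By Lemma~\ref{string}, \eqref{connection} and \eqref{intertwine}, the hypothesis says that
\[
(1-q)\,T\,D(q,Q,\mathcal A_i,\nabla_\alpha)1=0 .
\]
Since $(1-q)T$ is invertible on $\Kloop$, the element $D(q,Q,\mathcal A_i,\nabla_\alpha)1$ of $\Kloop_+$ is zero. By \eqref{atone}, its value at $q=1$ is $D(1,Q,\Acom,\phi_\alpha\star{})1$. By Theorems~\ref{ring} and~\ref{shift}, this equals $D^\star(1,Q,\widehat P_i,\phi_\alpha)$.

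For the last statement, set $\epsilon=0$ in Theorem~\ref{shift} and argue in the same way.
\end{proof}

The theorem is also stated in \cite{hk} for the normalized series $\bigl(\prod_jP_j^{\log Q_j/\log q}\bigr)\J$, with $\sh$ in place of $P_i\sh$. The two forms are equivalent, because moving $\sh$ past the prefactor multiplies it by $P_i$.

\section{Applications}

Formula \eqref{A} also gives the degree bound of \cite[Proposition~2.10]{imt} for twisted and permutation-equivariant theories. This bound is not needed above.

\begin{cor}
Suppose $d_i\geq0$ for every monomial $Q^d$ of $\Lambda$, as happens when the classes $-c_1(P_j)$ form a nef basis. Then the coefficient of $Q^d$ in $A_i-P_i$ is a polynomial in $q$ of degree less than $d_i$, and vanishes if $d_i=0$.
\end{cor}

\begin{proof}
A term of $h_a$ with Novikov monomial $Q^d$ has $w=d_i$, and $R_w(q,L)=\sum_{k=0}^{w-1}q^kL^{k-w}$. The map $U$ preserves polynomials in $q$, does not raise their degree, and does not lower the exponent of $Q_i$.
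\end{proof}

\begin{exmp}
We check \eqref{A} in a case where $B$ is not reduced. Let $X$ be a point and $P=\cO$, and let $Q$ be an auxiliary variable of weight one. Take $x=0$ and $t=y:=Q^2$. Givental's computation \cite{perm1} gives
\[
T=\sum_{n\ge0}\frac{y^n}{(1-q)\cdots(1-q^n)}=\prod_{j\geq0}\frac1{1-q^jy},
\qquad\text{so}\qquad T^{-1}\bigl(q^{Q\partial_Q}T\bigr)=(1-y)(1-qy).
\]
The same series determines the quasi-polynomials $k\mapsto\chi(\overline M_{0,n+2};L_1^k)^{S_n}$. In the range $-2n\leq k\leq-1$, their only nonzero values are $1$ at $(n,k)=(1,-2),(1,-1),(3,-6)$ and $-1$ at $(n,k)=(2,-4),(2,-3)$. Hence $h_1=(y-y^2)(1+q)+y^3$ and $\vcorr{L^{-1}}{1}=y$. Formula \eqref{A} gives
\[
A=1-h_1-y(y-y^2)=(1-y)(1-qy),
\]
in agreement with \eqref{intertwine}.
\end{exmp}

\end{document}
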